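\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem*{ntheo}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theo]{Example}
\newcommand{\ent}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ol}{\overline}
\newcommand{\tr}{^{\mathsf T}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Stokes matrices and the realization of Coxeter polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
{\bf Abstract}
\end{center}
{\small We study which integer polynomials are Coxeter polynomials of
triangular algebras, or of upper unitriangular integer matrices. Such
a polynomial is monic and reciprocal, and its value at $-1$ is a
square. We prove that these conditions are sufficient in every degree
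$n\geq 7$. The proof constructs a family of lattices with exceptional
bases on which the Coxeter polynomial depends linearly on the
parameters. We also show that the bound $7$ is sharp: in each of the
degrees $3$, $4$, $5$ and $6$ there is a further obstruction at the
prime $2$. As an application, every Salem number is the spectral
radius of the Coxeter transformation of a triangular algebra.

\noindent{\bf Key words:} Coxeter polynomial, Stokes matrix,
exceptional basis, triangular algebra, Salem number

\noindent{\bf MSC 2020:} 11C20, 11E39, 15B36, 16G20.}

\section*{Introduction}
Let $S$ be an $n\times n$ upper triangular integer matrix whose
diagonal entries are equal to $1$. We call $S$ a \emph{Stokes matrix},
and we call
$$\chi_S(t)=\det(tS+S\tr)$$
its \emph{Coxeter polynomial}. Stokes matrices occur as Gram matrices
of exceptional collections and as Cartan matrices of triangular
algebras, that is, of quotients of path algebras of finite acyclic
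quivers by admissible ideals. In the second case $\chi_S$ is the
Coxeter polynomial of the algebra, an invariant of its derived
category.

Two restrictions on $\chi_S$ are well known (cf.~\cite{LP}). It is
monic and reciprocal, and $\chi_S(-1)$ is the square of an integer. We
call a polynomial with these properties \emph{admissible}. The
realization problem asks which admissible polynomials are Coxeter
polynomials. For its role in representation theory we refer to the
survey of Lenzing and de la Pe\~na~\cite{LP}, and to de la Pe\~na's
work on products of cyclotomic polynomials~\cite{P1} and on Mahler
measures~\cite{P2}.

Prescribing $\chi_S$ gives a system of Diophantine equations in the
entries of $S$. For $n=3$ it is the equation $x^2+y^2+z^2-xyz=k$, and
Ghosh and Sarnak~\cite{GS} showed that the integral Hasse principle
fails for infinitely many $k$. For $n=4$, the case of the polynomial
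$(t+1)^4$ is studied by de Thanhoffer de V\"olcsey and Van den
Bergh~\cite{TV}, and Fan and Whang~\cite{FW} relate the general system
to a character variety. In knot theory, Melvin and Morton~\cite{MM}
found restrictions on the Alexander polynomials of genus two plumbings
of Hopf bands, whose Seifert matrices are triangular with diagonal
entries $\pm1$.

In this article, we show that there are no such difficulties in large
degree.

\begin{ntheo}
Let $f\in\ent[t]$ have degree $n\geq7$, and let $K$ be a field. The
following are equivalent:
\begin{itemize}
\item[1.] $f$ is admissible.
\item[2.] $f$ is the Coxeter polynomial of a Stokes matrix.
\item[3.] $f$ is the Coxeter polynomial of a triangular $K$-algebra
whose radical has square zero.
\end{itemize}
\end{ntheo}

To prove it, we place $m=\lfloor(n-1)/2\rfloor$ copies of the matrix
$\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ along the
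diagonal of $S$. Each copy has an isotropic vector, and we require
these vectors to span a totally isotropic sublattice. Then $\chi_S$
reduces to a determinant of size one or two, which is affine linear in
many of the remaining entries. This way of linearizing a determinant
is in the spirit of Seifert's realization of Alexander
polynomials~\cite{Se}. Here the matrix must also stay unitriangular,
and the resulting linear map must be surjective over $\ent$. We
achieve both as soon as $m\geq3$.

The second part of the article treats small degrees. It is easy to see
that every admissible polynomial of degree $1$ or $2$ occurs. In the
remaining degrees we have the following.

\begin{ntheo}
For each $n\in\{3,4,5,6\}$, there is an admissible polynomial of
degree $n$ which is not the Coxeter polynomial of any Stokes matrix.
\end{ntheo}

Thus admissibility characterizes the Coxeter polynomials of degree $n$
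exactly when $n\notin\{3,4,5,6\}$. We do not determine the full set of
Coxeter polynomials in these four degrees. By~\cite{GS}, local
conditions do not suffice to describe it even for $n=3$.

\section{Notation and basic facts}
In this section, we fix the terminology and recall some standard
properties of Stokes matrices.

\subsection{Exceptional bases}
A \emph{bilinear lattice} is a free $\ent$-module $L$ of finite rank
with a bilinear form $\pair{\ }{\ }:L\times L\to\ent$, not necessarily
symmetric. An ordered basis $x_1,\dots,x_n$ is \emph{exceptional} if
its Gram matrix $S=(s_{ij})=(\pair{x_i}{x_j})$ is a Stokes matrix.
Changing the signs of some basis vectors keeps the basis exceptional
and does not change $\chi_S$.

A polynomial $f$ of degree $n$ is \emph{reciprocal} if
$t^nf(t^{-1})=f(t)$. We count $0$ as a square.

\begin{prop}\label{necessary}
For every Stokes matrix $S$, the polynomial $\chi_S$ is admissible.
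\end{prop}
\begin{proof}
It is monic because $\det S=1$, and reciprocal because a matrix and
its transpose have the same determinant. The matrix $S\tr-S$ is
alternating, so $\chi_S(-1)$ is zero for odd $n$ and is the square of
a Pfaffian for even $n$.
\end{proof}

Put $Q(x)=\pair{x}{x}$ and $(x,y)=\pair{x}{y}+\pair{y}{x}$. Since
$Q(x_i)=1$, the reflection $\tau_i(x)=x-(x,x_i)x_i$ preserves $Q$. The
product $\Phi=\tau_1\cdots\tau_n$ is the \emph{Coxeter
transformation}. The next formula is classical (cf.~\cite{Ho}).

\begin{prop}\label{product}
The matrix of $\Phi$ is $-S^{-1}S\tr$. In particular, its
characteristic polynomial is $\chi_S$.
\end{prop}
\begin{proof}
Let $\xi$ and $\eta$ be the coordinate vectors of $x$ and $\Phi x$.
The reflection $\tau_i$ changes only the $i$-th coordinate. Applying
$\tau_n,\dots,\tau_1$ in turn, we get
$\eta_i=-\xi_i-\sum_{j<i}s_{ji}\xi_j-\sum_{j>i}s_{ij}\eta_j$. This
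says that $S\eta=-S\tr\xi$.
\end{proof}

\subsection{Triangular algebras}
For a suitable order of the vertices, the Cartan matrix $C$ of a
triangular algebra is a Stokes matrix with nonnegative entries. The
Coxeter polynomial of the algebra is $\chi_C$.

\begin{prop}\label{algebra}
Let $K$ be a field and let $S$ be a Stokes matrix with nonnegative
entries. Then $S$ is the Cartan matrix of a triangular $K$-algebra
whose radical has square zero.
\end{prop}
\begin{proof}
Take the quiver with $s_{ij}$ arrows from $i$ to $j$ for $i<j$, and
divide its path algebra by all paths of length two.
\end{proof}

\subsection{Laurent polynomials}
It is convenient to use the variable $s=-t$. Let $R=\ent[s,s^{-1}]$,
with the involution $\ol{s}=s^{-1}$. The ring of invariants is
$\ent[w]$, where $w=s+s^{-1}$. For $j\geq0$, let
$u_j=s^{-j}+s^{-j+1}+\dots+s^j$. This is a monic polynomial of degree
$j$ in $w$. Define
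$$\theta(g)=\frac{sg-\ol{g}}{s-1},\qquad g\in R.$$
Then
\begin{equation}\label{theta}
\theta(s^j)=u_j,\qquad \theta(s^{-j-1})=-u_j\qquad(j\geq0).
\end{equation}
Hence $\theta$ maps $R$ to $\ent[w]$. It is $\ent[w]$-linear, and
$\theta(1+s^{-1})=0$.

For a bilinear lattice $L$, let $H$ be the sesquilinear form on
$L\otimes R$, conjugate linear in the first variable, such that
$$H(x,y)=\pair{y}{x}-s\pair{x}{y},\qquad x,y\in L.$$
It satisfies $H(y,x)=-s\,\ol{H(x,y)}$. Every unit $\pm s^j$ of $R$ has
norm $1$, so the determinant of $H$ is the same in all $R$-bases of
$L\otimes R$. If $L$ has an exceptional basis with Gram matrix $S$,
this determinant is $\det(S\tr-sS)=\chi_S(-s)$.

\section{A linear family of Stokes matrices}
We first define a family of bilinear lattices with exceptional bases
and compute their Coxeter polynomials. We then choose a subfamily
which realizes every admissible polynomial. At the end of the section,
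we show that the entries can be made nonnegative.

\subsection{The lattices}\label{lattices}
Fix $m\geq1$, integers $r_{ab}$ for $0\leq b<a\leq m$, and integers
$p_{ab}$ for $0\leq b<a\leq m-1$. Let $L=L_0\oplus\dots\oplus L_m$,
where $L_a$ has a basis $e_a,\delta_a$ for $a<m$, and $L_m=\ent e_m$.
On each summand, we put
$$\pair{e_a}{e_a}=\pair{e_a}{\delta_a}=1,\qquad
\pair{\delta_a}{e_a}=-1,\qquad\pair{\delta_a}{\delta_a}=0.$$
For $a>b$, we put $\pair{L_b}{L_a}=0$ and
$$\pair{e_a}{e_b}=r_{ab},\quad \pair{\delta_a}{e_b}=p_{ab},\quad
\pair{e_a}{\delta_b}=-\epsilon_{ab},\quad
\pair{\delta_a}{\delta_b}=0,$$
where $\epsilon_{ab}=1$ if $a=b+1$, and $\epsilon_{ab}=0$ otherwise.
Formulas involving $\delta_m$ are to be omitted.

Let $e'_a=e_a+\delta_a$ for $a<m$. Then $\pair{e_a'}{e_a'}=1$,
$\pair{e_a}{e_a'}=2$ and $\pair{e_a'}{e_a}=0$. Therefore
$$e_m,\ e_{m-1},\ e'_{m-1},\ \dots,\ e_0,\ e_0'$$
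is an exceptional basis of $L$. We denote its Gram matrix by $S$. It
has size $2m+1$.

For the even degrees, we fix one more integer $c$ and extend the form
to $L^+=\ent e_*\oplus L$ by
$$\pair{e_*}{e_*}=1,\quad\pair{L}{e_*}=0,\quad\pair{e_*}{e_0}=c,\quad
\pair{e_*}{e_a}=0\ \ (a>0),\quad\pair{e_*}{\delta_a}=0.$$
Putting $e_*$ first, we get an exceptional basis of $L^+$. We denote
its Gram matrix by $S^+$.

\subsection{Their Coxeter polynomials}
Define $k_0,\dots,k_m\in\ent[s]$ by $k_0=1$ and
\begin{equation}\label{recursion}
k_{a+1}=(1+s)k_a-s\sum_{b<a}p_{ab}k_b.
\end{equation}
For $a>b$, let $\beta_{ab}=\theta(\ol{k_a}k_b)$, and let
\begin{equation}\label{G}
G=\sum_{a=0}^m\ol{k_a}k_a+\sum_{a>b}r_{ab}\beta_{ab}\ \in\ent[w].
\end{equation}
Note that neither the $k_a$ nor the $\beta_{ab}$ depend on the
integers $r_{ab}$.

\begin{prop}\label{determinant}
With the above notation, we have
$$\chi_S(-s)=(1-s)s^mG,\qquad
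\chi_{S^+}(-s)=s^{m+1}\big((w-2)G+c^2\big).$$
\end{prop}
\begin{proof}
By the definitions, $H(\delta_a,\delta_b)=0$ for all $a,b$, and
$$H(\delta_a,e_b)=\begin{cases}
-sp_{ab}&\text{if }b<a,\\
1+s&\text{if }b=a,\\
-1&\text{if }b=a+1,\\
0&\text{if }b>a+1.
\end{cases}$$
Let $v=\sum_b k_be_b$. The recursion (\ref{recursion}) says that
$H(\delta_a,v)=0$ for all $a$. Since $k_0=1$, the vectors
$\delta_0,\dots,\delta_{m-1},v,e_1,\dots,e_m$ form an $R$-basis of
$L\otimes R$. In this basis the matrix of $H$ is
$$\begin{pmatrix}
0&0&P\\
0&H(v,v)&*\\
-s\ol{P}{}\tr&*&*
\end{pmatrix},$$
where $P$ is an $m\times m$ triangular matrix with diagonal entries
$-1$. Exchanging the first $m$ columns with the last $m$ columns, we
find that the determinant is
$$(-1)^m\cdot(-1)^m\cdot H(v,v)\cdot s^m=s^mH(v,v).$$
We have $H(e_a,e_a)=1-s$. For $a>b$, we have $H(e_a,e_b)=-sr_{ab}$ and
$H(e_b,e_a)=r_{ab}$. Hence
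$$H(v,v)=(1-s)\sum_a\ol{k_a}k_a
-\sum_{a>b}r_{ab}\big(s\ol{k_a}k_b-k_a\ol{k_b}\big)=(1-s)G,$$
which gives the first formula.

In $L^+$ we also have $H(\delta_a,e_*)=0$. We insert $e_*$ after $v$
in the above basis. The same computation applies, with $H(v,v)$
replaced by
$$\det\begin{pmatrix}H(v,v)&H(v,e_*)\\H(e_*,v)&H(e_*,e_*)\end{pmatrix}
=\det\begin{pmatrix}(1-s)G&c\\-sc&1-s\end{pmatrix}.$$
This equals $(1-s)^2G+sc^2$. Since $(1-s)^2=s(w-2)$, the second
formula follows.
\end{proof}

\subsection{The choice of the parameters}\label{choice}
From now on, we suppose that $m\geq3$. For an integer $q$, we take
$$p_{10}=2-q,\qquad p_{20}=1,\qquad p_{21}=q,\qquad
p_{ab}=0\quad(a\geq3).$$
Then (\ref{recursion}) gives
$$k_1=1+s,\qquad k_2=s(w+q),\qquad
k_a=(1+s)^{a-3}(1+s^2+s^3)\quad(a\geq3).$$
Only $k_2$ depends on $q$. Each $k_a$ is monic of degree $a$ in $s$
with constant term $1$, so $\ol{k_a}k_a$ is monic of degree $a$ in
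$w$.

\begin{lemma}\label{betas}
We have the following:
\begin{itemize}
\item[1.] $\beta_{30}-\beta_{31}=1$.
\item[2.] $\beta_{20}=\beta_{32}=-(w+q)$.
\item[3.] For $a\geq3$, the polynomial $-\beta_{a0}$ is monic of
degree $a-1$ in $w$.
\item[4.] $\beta_{a+1,a}=0$ for $a\neq2$.
\end{itemize}
\end{lemma}
\begin{proof}
By (\ref{theta}),
$$\beta_{31}-\beta_{30}=\theta(s\ol{k_3})
=\theta(s+s^{-1}+s^{-2})=u_1-u_0-u_1=-1.$$
Since $\theta$ is $\ent[w]$-linear, we get
$\beta_{32}=(w+q)\theta(s\ol{k_3})=-(w+q)$ and
$\beta_{20}=(w+q)\theta(s^{-1})=-(w+q)$.

The Laurent polynomial $\ol{k_a}$ is the sum of $s^{-a}$ and of an
integer combination of $s^{-a+1},\dots,s^0$. So (3) follows from
(\ref{theta}).

Finally, $\ol{k_2}k_1=(1+s^{-1})(w+q)$, and
$\ol{k_{a+1}}k_a=(1+s^{-1})\ol{k_a}k_a$ for $a=0$ and for $a\geq3$.
These elements lie in $(1+s^{-1})\ent[w]$, on which $\theta$ vanishes.
\end{proof}

We set $r_{ab}=0$ unless $b=0$, or $b=a-1$, or $(a,b)=(3,1)$. Let
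$\rho=r_{20}+r_{32}$, and let $G_0=w^2+\sum_{a\neq2}\ol{k_a}k_a$. By
Lemma~\ref{betas}, the formula (\ref{G}) becomes
\begin{equation}\label{linear}
G=G_0+(2q-\rho)w+(q^2-\rho q)+r_{31}\beta_{31}
+\sum_{a=3}^m r_{a0}\beta_{a0}.
\end{equation}
Since $m\geq3$, the polynomial $G_0$ is monic of degree $m$.

\begin{prop}\label{solve}
Let $F\in\ent[w]$ be monic of degree $m$. For each $q\in\ent$, there
are unique integers $\rho,r_{31},r_{30},\dots,r_{m0}$ such that $G=F$.
Moreover, $2q-\rho$ does not depend on $q$.
\end{prop}
\begin{proof}
Let $M$ be the group of integer polynomials in $w$ of degree less than
$m$. By Lemma~\ref{betas}, the polynomials
$$\beta_{30}-\beta_{31},\ w,\ \beta_{30},\ \dots,\ \beta_{m0}$$
have degrees $0,1,\dots,m-1$ and leading coefficients $\pm1$. Hence
$w,\beta_{31},\beta_{30},\dots,\beta_{m0}$ is a basis of $M$. This
basis and the element $F-G_0$ of $M$ are independent of $q$.

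We expand (\ref{linear}) in this basis, using
$1=\beta_{30}-\beta_{31}$. The equation $G=F$ requires $2q-\rho$ to be
the coordinate of $F-G_0$ at the basis vector $w$. This determines
$\rho$, and the other coordinates then determine
$r_{31},r_{30},\dots,r_{m0}$.
\end{proof}

\begin{example}
Let $m=3$ and $q=0$. Put $(r_{30},r_{31},r_{20})=(x,y,z)$ and
$r_{10}=r_{21}=r_{32}=0$. Then
$$S=\begin{pmatrix}
1&0&-1&y&y&x&x\\
0&1&2&0&-1&z&z\\
0&0&1&0&-1&z+1&z+1\\
0&0&0&1&2&0&-1\\
0&0&0&0&1&2&1\\
0&0&0&0&0&1&2\\
0&0&0&0&0&0&1
\end{pmatrix}$$
and $G=w^3+(2-x-y)w^2-(1+2x+2y+z)w+4+x$. Each monic reciprocal
polynomial of degree $7$ is equal to $\chi_S$ for exactly one
$(x,y,z)\in\ent^3$.
\end{example}

\subsection{Nonnegative entries}
The polynomial $G$ does not involve $r_{a+1,a}$ for $a\neq2$, and it
involves $r_{20}$ and $r_{32}$ only through their sum. We use this
freedom to control the signs.

\begin{prop}\label{positive}
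Let $F\in\ent[w]$ be monic of degree $m\geq3$, and let $c\geq0$. We
can choose the parameters so that $G=F$ and so that, after changing
the signs of some basis vectors, all entries of $S$ and $S^+$ are
nonnegative.
\end{prop}
\begin{proof}
By Proposition~\ref{solve}, we can choose $q$ so that the solution of
$G=F$ has $\rho\geq1$. Fix this solution. Choose signs
$\sigma_a\in\{\pm1\}$ such that
$$\sigma_0=\sigma_2=1,\qquad \sigma_ar_{a0}\geq0\quad(a\geq3),\qquad
\sigma_1\sigma_3r_{31}\geq0.$$
We multiply the exceptional basis vectors in $L_a$ by $\sigma_a$. This
does not change the entries inside $L_a$, which are $0$, $1$ or $2$.
Since $\sigma_0=1$, the entries involving $e_*$ remain $0$, $1$ or
$c$.

For $a>b$, the entries pairing $L_a$ with $L_b$ are now among the
numbers
$$\sigma_a\sigma_b\,(r_{ab}+ip_{ab}-j\epsilon_{ab}),\qquad
i,j\in\{0,1\},$$
where we put $p_{mb}=0$. We go through the pairs $(a,b)$.
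\begin{itemize}
\item[1.] For $(a,0)$ with $a\geq3$, and for $(3,1)$, all these
entries are equal to $\sigma_a\sigma_br_{ab}\geq0$.
\item[2.] For $(3,2)$, they are $\sigma_3r_{32}$ and
$\sigma_3(r_{32}-1)$. We take $r_{32}=1$ if $\sigma_3=1$, and
$r_{32}=0$ if $\sigma_3=-1$. Then both are nonnegative.
\item[3.] For $(2,0)$, we take $r_{20}=\rho-r_{32}\geq0$. The entries
are $r_{20}$ and $r_{20}+1$.
\item[4.] For $(b+1,b)$ with $b\neq2$, we take
$r_{b+1,b}=\sigma_{b+1}\sigma_b(|p_{b+1,b}|+1)$. The entries are then
nonnegative, and this choice does not affect $G$.
\end{itemize}
For all other pairs the entries are zero.
\end{proof}

\section{Realization of admissible polynomials}
In this section, we prove the two theorems of the introduction and
give an application to Salem numbers and Mahler measures.

\subsection{Degree at least seven}
\begin{theo}\label{main}
Let $f\in\ent[t]$ have degree $n\geq7$, and let $K$ be a field. The
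following are equivalent:
\begin{itemize}
\item[1.] $f$ is admissible.
\item[2.] $f$ is the Coxeter polynomial of a Stokes matrix.
\item[3.] $f$ is the Coxeter polynomial of a triangular $K$-algebra
whose radical has square zero.
\end{itemize}
\end{theo}
\begin{proof}
Clearly (3) implies (2), and (2) implies (1) by
Proposition~\ref{necessary}. Suppose that $f$ is admissible.

If $n=2m+1$, then $f$ is the product of $t+1$ and a monic reciprocal
polynomial of degree $2m$. So $f(-s)=(1-s)s^mF(w)$, where
$F\in\ent[w]$ is monic of degree $m\geq3$.

If $n=2m+2$, then $f(-s)=s^{m+1}F_1(w)$, where $F_1\in\ent[w]$ is
monic of degree $m+1$. We have $F_1(2)=f(-1)=c^2$ for an integer
$c\geq0$. Hence $F_1=(w-2)F+c^2$, where $F\in\ent[w]$ is monic of
degree $m\geq3$.

In both cases, Propositions~\ref{determinant} and~\ref{positive} give
a Stokes matrix with nonnegative entries and with Coxeter polynomial
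$f$. Now (3) follows from Proposition~\ref{algebra}.
\end{proof}

The admissible polynomials of degrees $1$ and $2$ are $t+1$ and
$(t+1)^2-c^2t$ with $c\geq0$. They are realized by $(1)$ and by
$\left(\begin{smallmatrix}1&c\\0&1\end{smallmatrix}\right)$, so the
theorem also holds for $n=1,2$.

\subsection{Obstructions in degrees three to six}
\begin{theo}\label{sharp}
Let $g=t^2-t+1$ and $h=t^4+t^3+3t^2+t+1$. The polynomials
$$(t+1)g,\qquad t^4+t^3+4t^2+t+1,\qquad (t+1)h,\qquad gh$$
are admissible, and none of them is the Coxeter polynomial of a Stokes
matrix.
\end{theo}

We first prove four lemmas. Let $S$ be the Gram matrix of an
exceptional basis $x_1,\dots,x_n$ of a bilinear lattice $L$, and let
$V=L/2L$. We keep the notation $Q$, $(\ ,\ )$, $\tau_i$ and $\Phi$ for
the reductions modulo $2$. The form $(\ ,\ )$ on $V$ is alternating.
By Proposition~\ref{product}, its radical is the space of vectors
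fixed by $\Phi$.

\begin{lemma}\label{split}
Suppose that $\{1,\dots,n\}=I\sqcup J$ and that $(x_i,x_j)$ is even
for all $i\in I$ and $j\in J$. Let $S_I$ and $S_J$ be the
corresponding principal submatrices. Then
$\chi_S\equiv\chi_{S_I}\chi_{S_J}\pmod 4$.
\end{lemma}
\begin{proof}
The entries of $tS+S\tr$ indexed by $I\times J$ and by $J\times I$ are
divisible by $2$. In the expansion of the determinant, a permutation
which does not preserve $I$ uses at least two of them.
\end{proof}

\begin{lemma}\label{odd}
Let $n=3$ or $5$, and write $\chi_S=(t+1)\psi$. If
$\chi_S\equiv t^n+1\pmod2$, then $\psi(-1)$ is a square modulo $4$.
\end{lemma}
\begin{proof}
Since $1$ is a simple root of $t^n+1$ over $\FF_2$, the radical $V_1$
of $V$ is a line. On the symplectic space $V/V_1$, the transformation
$\Phi$ has order $n$. The reflection $\tau_i$ acts trivially on this
space if $x_i\in V_1$, and as a transvection otherwise.

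Under the standard isomorphisms
$\mathrm{Sp}_2(\FF_2)\simeq\mathfrak S_3$ and
$\mathrm{Sp}_4(\FF_2)\simeq\mathfrak S_6$, the transvections are the
transpositions. A permutation of odd order is not the product of an
odd number of transpositions, so $x_i\in V_1$ for some $i$. By
Lemma~\ref{split}, $\psi\equiv\chi_{S_J}\pmod4$, where $J$ is the
complement of $\{i\}$. We conclude by Proposition~\ref{necessary}.
\end{proof}

\begin{lemma}\label{six}
Let $n=6$. If $\chi_S\equiv(t^2+t+1)(t^4+t^3+t^2+t+1)\pmod2$, then
$t^2+t+1$ divides $\chi_S$ modulo $4$.
\end{lemma}
\begin{proof}
The transformation $\Phi$ fixes no nonzero vector, so $V$ is
nondegenerate. The two factors of $\chi_S$ modulo $2$ are reciprocal
and coprime. Hence $V$ is the orthogonal sum of two $\Phi$-stable
subspaces $V_2$ and $V_4$, of dimensions $2$ and $4$. The orbits of
$\Phi$ on their nonzero vectors have lengths $3$ and $5$ respectively.

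A nondegenerate quadratic form over $\FF_2$ takes the value $1$ on $1$
or $3$ vectors in dimension $2$, and on $6$ or $10$ vectors in
dimension $4$. For $V_2$ and $V_4$ these numbers must therefore be $3$
and $10$. So $Q$ takes the value $1$ on $3\cdot6+1\cdot10=28$ vectors
of $V$.

This number determines the isometry class of $Q$. We may thus identify
$V$ with the space of vectors of even weight in $\FF_2^8$ modulo
$(1,\dots,1)$, where $Q$ is half the weight. The vectors with $Q=1$
are the classes of the vectors of weight $2$, and their reflections
are the transpositions of $\mathfrak S_8$, which acts faithfully on
$V$.

Now $\Phi\in\mathfrak S_8$ has order $15$, so it has exactly two
cycles, of lengths $3$ and $5$. It is a product of six transpositions.
As we multiply them, the number of cycles falls from $8$ to $2$, so
each transposition joins two cycles. Hence two of the $\tau_i$ are
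distinct transpositions in the support of the $3$-cycle, and the other
four lie in the support of the $5$-cycle. Let $I$ be the set of
indices of the first two. Then Lemma~\ref{split} applies, and
$\chi_{S_I}=(t+1)^2-a^2t$ with $a$ odd. This is congruent to $t^2+t+1$
modulo $4$.
\end{proof}

For $n=4$, we write
$(a,b,c,d,e,f)=(s_{12},s_{23},s_{34},s_{14},s_{13},s_{24})$. Expanding
the determinant gives $\chi_S=(1+t)^4-kt(1+t)^2+p^2t^2$, where
\begin{align*}
k&=a^2+b^2+c^2+d^2+e^2+f^2-abe-adf-bcf-cde+abcd,\\
p&=ac+bd-ef.
\end{align*}

\begin{lemma}\label{four}
We cannot have $k\equiv3$ and $p\equiv2\pmod4$.
\end{lemma}
\begin{proof}
Consider the graph on $\{1,2,3,4\}$ whose edges are the pairs $i<j$
with $s_{ij}$ odd. Modulo $2$, the integer $p$ is the number of
perfect matchings, and $k$ is the sum of the number of edges, the
number of triangles and $abcd$.

If $p$ is even, then the graph has no edge, or consists of one edge,
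of two adjacent edges, of a triangle, of a star with three edges, of a
$4$-cycle, or of five edges. Suppose also that $k$ is odd. The
formulas for $k$ and $p$ are invariant under the cyclic permutation of
the vertices, and up to this symmetry four cases remain. All
congruences below are modulo $4$.

\noindent\textbf{Case 1.} Exactly one entry is odd. Then $k\equiv1$.

\noindent\textbf{Case 2.} The odd entries are $a,d,e$. Then
$k\equiv3+b+c+f$ and $p\equiv b+c+f$, so $k+p\equiv3$.

\noindent\textbf{Case 3.} The odd entries are $a,b,c,d$. Then
$k\equiv abcd$ and $p\equiv ac+bd$, so
$k+p\equiv(ac+1)(bd+1)-1\equiv3$.

\noindent\textbf{Case 4.} The only even entry is $d$. Then
$k\equiv1-ae-cf+d$ and $p\equiv ac-ef+d$, so
$k+p\equiv1+(a-f)(c-e)-2ef\equiv3$.

None of these cases is compatible with $k\equiv3$ and $k+p\equiv1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
We have $g(-1)=h(-1)=3$. The four polynomials are monic and
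reciprocal, and their values at $-1$ are $0$, $4$, $0$ and $9$. So
they are admissible.

Modulo $2$, we have $(t+1)g\equiv t^3+1$ and $(t+1)h\equiv t^5+1$.
These two polynomials are excluded by Lemma~\ref{odd}. The polynomial
of degree $4$ would have $k=3$ and $p=\pm2$, which contradicts
Lemma~\ref{four}. Finally, $gh$ satisfies the congruence in
Lemma~\ref{six}. Modulo $t^2+t+1$, we have $g\equiv-2t$ and
$h\equiv t^2$, so $gh\equiv-2$. Hence $t^2+t+1$ does not divide $gh$
modulo $4$.
\end{proof}

\subsection{Application to Salem numbers and Mahler measures}
McMullen~\cite{Mc} proved that an element of a Coxeter group, acting
in the geometric representation, has spectral radius $1$ or at least
Lehmer's number. The following corollary shows that a gap above $1$
for the Mahler measures of the Coxeter polynomials of all triangular
algebras is equivalent to such a gap for all integer polynomials. We
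write $\mathrm M(f)$ for the Mahler measure of $f$.

\begin{coro}
Let $K$ be a field.
\begin{itemize}
\item[1.] Every Salem number is the spectral radius of the Coxeter
transformation of a triangular $K$-algebra.
\item[2.] Lehmer's conjecture holds if and only if there is
$\varepsilon>0$ such that no Coxeter polynomial of a triangular
$K$-algebra has Mahler measure in the interval $(1,1+\varepsilon)$.
\end{itemize}
\end{coro}
\begin{proof}
Let $f$ be monic and reciprocal. Choose $j\geq0$ so that $(t+1)^jf$
has odd degree at least $7$. This polynomial is admissible, so it is
the Coxeter polynomial of a triangular $K$-algebra by
Theorem~\ref{main}. Taking for $f$ the minimal polynomial of a Salem
number gives (1).

One implication in (2) is clear. Conversely, let $\varphi\in\ent[t]$
satisfy $1<\mathrm M(\varphi)<2$. After dividing by a power of $t$, we
may assume that $\varphi(0)\neq0$. The leading coefficient and the
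constant term of $\varphi$ are then $\pm1$. For a suitable sign,
$f=\pm t^{\deg\varphi}\varphi(t)\varphi(t^{-1})$ is monic and
reciprocal, and $\mathrm M((t+1)^jf)=\mathrm M(\varphi)^2$. Hence
$\mathrm M(\varphi)\geq\sqrt{1+\varepsilon}$.
\end{proof}

\end{document}
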